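\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\setenumerate[1]{label=(\arabic*)}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\renewcommand*{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
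\newcommand{\cL}{\mathcal{L}}
\newcommand{\Curves}{\mathcal{C}}
\newcommand{\Convex}{\mathrm{Convex}}
\DeclareMathOperator{\Curr}{Curr}
\DeclareMathOperator{\tr}{tr}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\newcommand{\reducesto}{\mathrel{\searrow}}

\begin{document}
\title{Lengths as intersections at a finite scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Mart\'inez-Granado and Thurston, an additive functional on the curves of a closed hyperbolic surface is the intersection number with a geodesic current exactly when it does not increase under smoothing of essential crossings. We prove a finite form of this theorem with a linear range. If a stable additive functional satisfies smoothing up to length $\kappa L$, then up to length $L$ it equals the intersection number with a weighted multi-curve. Here $\kappa$ is an absolute constant, necessarily at least $2$, and only crossings of angle at most $e^{-L}$ have to be tested.

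We also show that every integral linear inequality satisfied by intersection numbers becomes a finite sum of smoothing inequalities after multiplication by $4$, and that the factor $4$ is optimal. As an application we go beyond additive functionals: a sublinear functional satisfies smoothing if and only if it is a maximum of intersection numbers. This settles two questions and a conjecture of Mart\'inez-Granado and Thurston.
\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a closed orientable surface of genus at least $2$. Bonahon's geodesic currents \cite{Bon86,Bon88} complete the set of weighted closed curves on $S$, and the geometric intersection number extends to a continuous pairing between them. Each current $\mu$ thus gives a length $i(\mu,\cdot)$ on curves, and Otal \cite{Ota90} showed that this length determines $\mu$. The question of which lengths occur, raised for instance in \cite[\S A.1]{Fra12}, was settled by Mart\'inez-Granado and Thurston \cite[Theorem~A]{MGT26}. A functional on multi-curves has the form $i(\mu,\cdot)$ if and only if it is additive and satisfies \emph{smoothing}, meaning that it does not increase when an essential crossing is resolved.

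Their current is built from limits of the functional along longer and longer curves. If smoothing is known only up to some length, the construction says nothing, even about the shortest curves. In this paper we show that the theorem holds one scale at a time.

Fix a hyperbolic structure $\Sigma$ on $S$ with length function $\ell$, and let $\Gamma=\pi_1(S)$. A \emph{stable class function} is a conjugation-invariant $f\colon\Gamma\to\bbR$ with $f(g^n)=\abs{n}f(g)$ for all $n\in\bbZ$. It is the same thing as an assignment of a number to each primitive unoriented closed geodesic. For $a,b\in\Gamma$, the \emph{smoothing inequalities} are
\begin{align}
 f(a)+f(b)&\ge f(ab) &&\text{if the axes of $a$ and $b$ cross,}\label{eq:cross}\\
 f(ab)&\ge f(a)+f(b) &&\text{if the axes of $a$ and $b$ are parallel,}\label{eq:parallel}
\end{align}
where parallel means disjoint and pointing the same way. The \emph{length} of such an inequality is $\max\{\ell(a)+\ell(b),\ell(ab)\}$. Its \emph{angle} is the angle of the crossing being smoothed: the angle between the oriented axes of $a$ and $b$ in \eqref{eq:cross}, and between those of $ab$ and $ba$ in \eqref{eq:parallel}. Only finitely many smoothing inequalities have length below a given bound.

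\begin{mainthm}\label{thm:local}
There is an absolute constant $\kappa$ with the following property. Let $L\ge L_0(\Sigma)$, and let $f$ be a stable class function satisfying the smoothing inequalities of length at most $\kappa L$ and angle at most $e^{-L}$. Then there is a weighted multi-curve $\mu$ such that
\[
 f(g)=i(\mu,[g])\qquad\text{whenever }\ell(g)\le L.
\]
On every $\Sigma$ the statement is false for every $\kappa<2$, even if inequalities of all angles are assumed.
\end{mainthm}

The conclusion is an exact equality, and $\kappa$ depends neither on the genus nor on the metric. The range is optimal up to a constant factor; we do not determine the best value of $\kappa$. Letting $L\to\infty$ gives back the existence statement of \cite[Theorem~A]{MGT26}, which our proof does not use. It also shows that, for stable functionals, smoothing need only be assumed at crossings of arbitrarily small angle (Corollary~\ref{cor:global}). Since no limits of values of $f$ are taken, Theorem~\ref{thm:local} holds over any ordered field (Remark~\ref{rmk:fields}).

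\subsection{Inequalities between lengths}

A multi-curve $C$ \emph{dominates} a multi-curve $D$ if $i(C,\gamma)\ge i(D,\gamma)$ for every curve $\gamma$. In dual form, the theorem of Mart\'inez-Granado and Thurston says that the inequality $f(C)\ge f(D)$ is then a limit of positive combinations of smoothing inequalities. We remove the limit and find the denominator.

\begin{mainthm}\label{thm:exact}
For multi-curves $C$ and $D$ on $S$, the following are equivalent.
\begin{enumerate}[(a)]
\item $C$ dominates $D$.
\item The inequality $4f(C)\ge 4f(D)$ is a sum of finitely many smoothing inequalities.
\item There is a multi-curve $X$ such that $4C+X$ can be turned into $4D+X$ by smoothing essential crossings one at a time and exchanging $[g^n]$ with $n$ copies of $[g]$.
\end{enumerate}
In every genus there is a pair satisfying \textup{(a)} for which \textup{(b)} fails when $4$ is replaced by any positive integer not divisible by $4$.
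\end{mainthm}

The closest earlier result is Schrijver's homotopic circulation theorem \cite{Sch91}. It implies that if $C$ dominates $D$, then some multiple of $D$ can be routed along the same multiple of $C$. The multiple is not specified there, and many crossings are resolved simultaneously. Neumann-Coto \cite{NC01} studied the length inequalities that hold in all Riemannian metrics, and gave a dominating pair that is not related by smoothing. For chords in a disk, domination is generated by single uncrossings; see for example \cite[Lemma~11]{CPT26}.

\subsection{Convex curve functionals}

Natural functionals such as the square root of extremal length satisfy smoothing without being additive \cite{MGT21}. They belong to the space $\Convex(S)$ of \cite{MGT26}, in which additivity is weakened to
\[
 f(C+D)\le f(C)+f(D)\quad\text{(convex union)},\qquad f(nC)=nf(C)\quad\text{(homogeneity)}.
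\]
We describe this whole space in terms of currents. Domination of currents is defined as for multi-curves.

\begin{mainthm}\label{thm:convex}
A functional $f$ on multi-curves satisfies smoothing, convex union and homogeneity if and only if there is a non-empty compact convex set $K\subset\Curr(S)$ such that
\[
 f(C)=\max_{\mu\in K} i(\mu,C)\qquad\text{for every multi-curve }C.
\]
Exactly one such $K$ contains all the currents dominated by its members.
\end{mainthm}

The next statement answers the questions in \cite[\S11.5 and \S11.6]{MGT26} and proves the conjecture in \cite[\S11.9]{MGT26}.

\begin{maincor}\label{cor:convex}
Every $f\in\Convex(S)$ is monotone under domination. In particular it does not increase when several crossings of a minimal representative are smoothed at once. The space $\Convex(S)$ is locally compact in the product topology.
\end{maincor}

\subsection{Method}

Otal \cite{Ota90} and Mart\'inez-Granado--Thurston \cite{MGT26} measure a box of geodesics by the limit of an alternating sum over four closed curves near its corners. We keep the alternating sum and omit the limit. This gives an invariant, finitely additive measure whose values are formal sums of curves. The measure of a box is one smoothing inequality plus an error of unknown sign, and a short identity (Lemma~\ref{lem:absorb}) lets one smoothing inequality absorb one error exactly.

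It remains to write a dominating pair as the measure of finitely many boxes. This step is a combinatorial and quantitative form of the construction of surfaces transverse to a flow from a positivity condition on closed orbits. That idea goes back to Schwartzman and Fried \cite{Fri82}; see \cite{LMT24,Mar26} for recent versions. In this language our boxes $N_c$ are Birkhoff annuli, and smoothing inequalities correspond to the pairs of pants of Fried \cite{Fri83}. No theorem on transverse surfaces is used.

\subsection{Organization}

Section~\ref{sec:functionals} sets up smoothing relations and lists the results we quote. Section~\ref{sec:background} contains estimates for the action of $\Gamma$ on the circle. In Section~\ref{sec:boxes} we define the measure of a box and prove its positivity. In Section~\ref{sec:construct} we decompose dominating pairs into boxes and prove Theorems~\ref{thm:local} and~\ref{thm:exact}, apart from the optimality claims. Section~\ref{sec:convex} treats convex functionals, and Section~\ref{sec:sharp} proves optimality.

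\section{Curve functionals and smoothing relations}\label{sec:functionals}

A \emph{multi-curve} is a finite collection, with repetitions, of non-trivial unoriented free homotopy classes of closed curves. We write unions additively, $\Curves(S)$ for the set of multi-curves, and $[g]$ for the curve of $g\in\Gamma$. Weights on multi-curves are non-negative. A crossing is \emph{essential} if it occurs in a representative with the fewest crossings, and $C\reducesto C'$ means that $C'$ results from smoothing one such crossing.

A non-trivial $g\in\Gamma$ has an oriented axis $\vec g$, running from the repelling fixed point $g^-$ to the attracting fixed point $g^+$. Two axes that share an endpoint coincide as sets. We say that $a$ and $b$ cross, or are parallel, if their axes do. For distinct axes, one of these two cases occurs exactly when $a^-,b^-$ lie in one arc and $a^+,b^+$ lie in a disjoint arc. If both arcs are ordered counterclockwise, the axes cross when $a,b$ come in the same order in the two arcs, and are parallel otherwise.

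We use the following known facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:currents} The pairing $i$ is continuous and bilinear on $\Curr(S)$. If $Y$ is a filling multi-curve, the sets $\{\mu: i(\mu,Y)\le r\}$ are compact \cite{Bon86,Bon88}.
\item\label{F:moves} If $a,b$ cross then $[a]+[b]\reducesto[ab]$, and if they are parallel then $[ab]\reducesto[a]+[b]$. Also $[a^{m+n}]\reducesto[a^m]+[a^n]$ for $m,n\ge1$. These moves remain available when other components are added, because an essential crossing occurs in every representative \cite[\S\S4.2--4.3]{MGT26}.
\item\label{F:axes} If $a,b$ cross, then $a^nb$ crosses both $a$ and $b$ for $n\ge1$. If $a,b$ cross or are parallel, then $(ab)^+$ and $(ba)^+$ lie between $a^+$ and $b^+$, and likewise for the repelling points. In the parallel case $ab$ crosses $ba$ \cite[\S4.4]{MGT26}.
\item\label{F:necessary} For every current $\mu$, the functional $i(\mu,\cdot)$ is additive and stable and satisfies smoothing \cite[Appendix~C]{MGT26}.
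\end{enumerate}

Let $V$ be the free abelian group on the primitive unoriented closed geodesics. Multi-curves map to $V$ by the rule $[g^n]=\abs n[g]$, and stable class functions are the homomorphisms $V\to\bbR$. We write $v\succeq0$ if $i(v,\gamma)\ge0$ for every curve $\gamma$, so that $C$ dominates $D$ when $C-D\succeq0$.

\begin{definition}
For $a,b\in\Gamma$ put $\Delta(a,b)=[a]+[b]-[ab]\in V$. A \emph{smoothing relation} is an element
\[
 r(a,b)=\begin{cases}\phantom{-}\Delta(a,b)&\text{if $a,b$ cross},\\ -\Delta(a,b)&\text{if $a,b$ are parallel}.\end{cases}
\]
Its length and angle are those of the inequality $f(r(a,b))\ge0$.
\end{definition}

By \ref{F:necessary} we have $r(a,b)\succeq0$. Our main technical result is the converse.

\begin{theorem}\label{thm:technical}
Let $v\in V$ with $v\succeq0$.
\begin{enumerate}
\item The element $4v$ is a finite sum of smoothing relations.
\item If $v$ is supported on geodesics of length at most $L$, where $L\ge L_0(\Sigma)$, then some positive multiple of $v$ is a sum of smoothing relations of length at most $\kappa L$ and angle at most $e^{-L}$. Here $\kappa$ is an absolute constant.
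\end{enumerate}
\end{theorem}

\section{Background}\label{sec:background}

We work in the disk model of $\bbH^2$, with origin $o$ and boundary circle $\partial$, and put $\abs g=d(o,go)$. Then $\ell(g)\le\abs g$, and $g$ distorts Euclidean distances on $\partial$ by a factor of at most $e^{\abs g}$. Intervals in $\partial$ are written counterclockwise.

The symbol $O(1)$ denotes a bound depending only on $\Sigma$ and on choices made once and for all. We write $s\lesssim t$ if $s\le kt+O(1)$ for an \emph{absolute} constant $k$.

\subsection{Elements with prescribed endpoints}

For open arcs $I,J\subset\partial$ let
\[
 \Gamma(I,J)=\{g\in\Gamma: g(\partial\setminus I)\subset J\}.
\]

\begin{lemma}\label{lem:pingpong}
\begin{enumerate}
\item $q\,\Gamma(I,J)\,p^{-1}=\Gamma(pI,qJ)$ for $p,q\in\Gamma$.
\item If $I\cap J'=\emptyset$, then $\Gamma(I,J)\,\Gamma(I',J')\subset\Gamma(I',J)$.
\item If $I\cap J=\emptyset$ and $g\in\Gamma(I,J)$, then $g\ne1$, $g^-\in I$ and $g^+\in J$.
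\item If $I$ and $J$ have length at least $e^{-t}$, where $t\ge0$, then $\Gamma(I,J)$ contains an element $g$ with $\abs g\lesssim t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from the definition. In (3), $g$ maps the closed arc $\partial\setminus I$ into its interior, and $g^{-1}$ does the same to $\partial\setminus J$.

For (4), suppose first that the lengths of $I$ and $J$ are bounded below. The pairs $(g^-,g^+)$ are dense in $\partial\times\partial$, so high powers of finitely many elements serve for all such $I,J$. In general, shrink $J$ to length $e^{-t}$. The geodesic joining its endpoints has a point at distance $t+O(1)$ from $o$, and some $qo$ is within $O(1)$ of that point. Then $\abs q\le t+O(1)$ and the length of $q^{-1}J$ is bounded below. Choose $p$ for $I$ in the same way and apply (1).
\end{proof}

\subsection{Generic points and heights}

\begin{lemma}\label{lem:resultant}
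If $g$ and $h$ have distinct axes, then each fixed point of $g$ is at distance at least $e^{-\abs g-\abs h-O(1)}$ from each fixed point of $h$. Consequently, if the two axes stay a bounded distance apart along a segment, that segment has length at most $\ell(g)+\ell(h)+O(1)$.
\end{lemma}

\begin{proof}
Lift $g$ to a matrix $(g_{jk})$ in $\mathrm{SU}(1,1)$, so that $\abs{g_{21}}=\sinh(\abs g/2)$. The fixed points of $g$ are the roots of $g_{21}z^2+(g_{22}-g_{11})z-g_{12}$. The resultant of the quadratics of $g$ and $h$ equals $\tr(ghg^{-1}h^{-1})-2$, as one checks after diagonalizing $g$. Thus
\[
 \abs{g_{21}}^2\abs{h_{21}}^2\prod_{\pm,\pm}\abs{g^\pm-h^\pm}=\abs{\tr(ghg^{-1}h^{-1})-2}.
\]
The commutator is non-trivial, so the right side is bounded below in terms of the systole. Each of the four factors in the product is at most $2$, and the first claim follows.

For the second, conjugate so that the segment starts within $O(1)$ of $o$. Then $\abs g\le\ell(g)+O(1)$ and $\abs h\le\ell(h)+O(1)$. If the segment has length $t$, two of the fixed points are within $e^{-t+O(1)}$ of each other.
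\end{proof}

Since $\sum_g e^{-2\abs g}<\infty$, we can fix $\xi_0\in\partial$ and $\epsilon_0>0$ with
\begin{equation}\label{eq:dioph}
 \abs{\xi_0-g^+}\ge\epsilon_0e^{-2\abs g}\qquad\text{for all }g\ne1.
\end{equation}
In particular $\xi_0$ has trivial stabilizer.

\begin{definition}
A point $p\xi_0$ with $p\in\Gamma$ is called \emph{generic}, and its \emph{height} is $\abs p$. A point with non-trivial stabilizer is called \emph{periodic}. It equals $c^-$ for a unique primitive $c\in\Gamma$, and its \emph{height} is $\abs c$.
\end{definition}

Applying $g\in\Gamma$ raises heights by at most $2\abs g$.

\begin{lemma}\label{lem:heights}
Distinct points $\xi,\xi'$ of height at most $t$ satisfy $-\log\abs{\xi-\xi'}\lesssim t$. Every arc of length $e^{-t}$ contains a generic point of height $\lesssim t$.
\end{lemma}

\begin{proof}
For two periodic points use Lemma~\ref{lem:resultant}, or the formula $\abs{g^+-g^-}=2\sinh(\ell(g)/2)/\sinh(\abs g/2)$ if they belong to the same axis. If one point is $p\xi_0$, apply $p^{-1}$ to assume that it is $\xi_0$. If the other point is periodic, use \eqref{eq:dioph}. If it is $g\xi_0$, use \eqref{eq:dioph} together with
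\[
 \abs{g\xi_0-\xi_0}=\frac{\abs{g_{21}}}{\abs{g_{21}\xi_0+g_{22}}}\,\abs{\xi_0-g^+}\,\abs{\xi_0-g^-},
\]
where the first factor is at least $\frac12\tanh(\abs g/2)$. The last claim is Lemma~\ref{lem:pingpong}(4), with $I$ a fixed arc that misses $\xi_0$.
\end{proof}

\section{Boxes and their measures}\label{sec:boxes}

\subsection{Boxes}

An oriented geodesic is a pair $(\xi,\eta)$ of distinct points of $\partial$, running from $\xi$ to $\eta$.

\begin{definition}
A \emph{box} is a set $[\xi_1,\xi_2)\times[\eta_1,\eta_2)$ whose \emph{vertices} $\xi_1,\xi_2,\eta_1,\eta_2$ are distinct and in counterclockwise order, with $\eta_1,\eta_2$ generic and each $\xi_j$ generic or periodic. Its \emph{height} is the largest height of a vertex. The box is \emph{generic} if all four vertices are.

We identify a box with its indicator function. A \emph{step function} is an integer combination of boxes. Two step functions are \emph{equivalent}, written $\sim$, if they differ by a finite sum of terms $\Theta-g\Theta$, with $\Theta$ a step function and $g\in\Gamma$.
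\end{definition}

Let $c\in\Gamma$ be primitive. Choose a generic $\eta\in(c^+,c^-)$ and put
\[
 J_c=[c\eta,\eta),\qquad N_c=[c^-,c^+)\times J_c .
\]
Then $J_c$ and $J_{c^{-1}}$ are fundamental intervals for $\langle c\rangle$ on the two sides of $\vec c$. A \emph{collar} is a box $I\times J$ such that, for some primitive $c$, the endpoints of $I$ are $c^-$ and a generic point, $c^+\notin I$, and $J$ is one of the possible choices of $J_c$ or $J_{c^{-1}}$.

\subsection{Measures of boxes}

Fix $z\in\Gamma$. We define $H(\xi,\eta)\in V$ for generic $\eta$ and for generic or periodic $\xi$. For generic $\xi$, put
\[
 H(p\xi_0,q\xi_0)=[qzp^{-1}].
\]
In each orbit of periodic points choose one point $c^-$. The group $\langle c\rangle$ acts freely on the generic points, so there is an integer function $\beta$ on them with $\beta(c\eta)=\beta(\eta)+1$. For each $\xi$ in the orbit choose $g$ with $\xi=gc^-$, and put $H(\xi,\eta)=\beta(g^{-1}\eta)[c]$.

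With these definitions $H(g\xi,g\eta)-H(\xi,\eta)$ never depends on $\eta$, and
\begin{equation}\label{eq:period}
 H(c^-,c\eta)=H(c^-,\eta)+[c]\qquad\text{for every primitive }c.
\end{equation}
The \emph{measure} of a box is
\[
 m_z\bigl([\xi_1,\xi_2)\times[\eta_1,\eta_2)\bigr)=H(\xi_1,\eta_1)+H(\xi_2,\eta_2)-H(\xi_1,\eta_2)-H(\xi_2,\eta_1).
\]

\begin{lemma}\label{lem:measure}
For every $z$, the map $m_z$ extends to a homomorphism from step functions to $V$ that is constant on equivalence classes. Moreover $m_z(N_c)=2[c]$.
\end{lemma}

\begin{proof}
The extension pairs $H$ with the mixed second difference of a step function, which is a finitely supported function of $(\xi,\eta)$. Terms independent of $\eta$ cancel in this pairing, so $m_z$ is $\Gamma$-invariant. Finally,
\[
 m_z(N_c)=\bigl(H(c^-,c\eta)-H(c^-,\eta)\bigr)+\bigl(H(c^+,\eta)-H(c^+,c\eta)\bigr)=2[c]
\]
by \eqref{eq:period} for $c$ and for $c^{-1}$.
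\end{proof}

\subsection{Positivity}

The following identity takes the place of a limit.

\begin{lemma}[Absorption]\label{lem:absorb}
Let $I_1,I_2,I_3,J_1,J_2,J_3$ be disjoint open arcs in counterclockwise order. Let $g\in\Gamma(I_1,J_1)$, $a,b\in\Gamma(I_2,J_2)$ and $h\in\Gamma(I_3,J_3)$. Then
\[
 \Delta(g,h)-\Delta(a,b)=r(g,ab)+r(bga,h)+r(a,hbg)+r(b,gh).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pingpong}, $ab$ and $bga$ lie in $\Gamma(I_2,J_2)$, while $hbg\in\Gamma(I_1,J_3)$ and $gh\in\Gamma(I_3,J_1)$. So the first two pairs cross and the last two are parallel. The four relations are
\begin{align*}
 &[g]+[ab]-[gab], & &[bga]+[h]-[bgah],\\
 &[ahbg]-[a]-[hbg], & &[bgh]-[b]-[gh].
\end{align*}
Since $[gab]=[bga]$, $[bgah]=[ahbg]$ and $[hbg]=[bgh]$, they add up to the left side.
\end{proof}

\begin{proposition}\label{prop:positive}
Let $\Phi$ be a finite sum of generic boxes and collars, all of height at most $t$.
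\begin{enumerate}
\item There is $z\in\Gamma$ such that $m_z(\Phi)$ is a sum of smoothing relations.
\item There is a non-empty finite family of elements $z_k\in\Gamma$ such that $\sum_k m_{z_k}(\Phi)$ is a sum of smoothing relations of length $\lesssim t$ and angle at most $e^{-t}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:heights}, distinct points of height at most $t$ are at least $\rho$ apart, where $\rho\le1$ and $-\log\rho\lesssim t$. Put $\delta=10^{-3}\rho^2e^{-2t}$. Cut the first side of each box, at generic points, into intervals of length at most $\delta$. The result is again a sum of generic boxes and collars, of height at most $t'\lesssim t$. Let $R_1,\dots,R_n$ be the generic boxes, listed with repetition, and let $I_k,J_k$ be the open middle thirds of the two sides of $R_k$.

Choose an open arc $U\ni\xi_0$ so small that each $pU$ with $\abs p\le t'$ is shorter than $\delta/3$, and shorter than a third of the distance between any two points of height at most $t'$. We can do this with $-\log\operatorname{length}(U)\lesssim t$.

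\smallskip\noindent\emph{Collars.} Let $z\in\Gamma(U,U)$. Consider a collar $I\times J$ with vertices $c^-$, $\xi=p\xi_0$, $\eta=q\xi_0$ and $c\eta$, and put $w=qzp^{-1}$. Then $w^-\in pU$ and $w^+\in qU$, so $c^-,w^-,c^+,w^+$ have the same cyclic order as $c^-,\xi,c^+,\eta$. The closure of $I$ misses $c^+$ and $\eta$, so it is disjoint from the arc that runs from $\eta$ through $c\eta$ to $c^+$. If $I=[c^-,\xi)$ and $J=[c\eta,\eta)$, then $c$ and $w$ cross, and \eqref{eq:period} gives
\[
 m_z(I\times J)=[c]+[w]-[cw].
\]
Reversing the order of the endpoints of one side changes the sign of this expression, and also exchanges crossing with parallel. So $m_z(I\times J)=r(c,w)$ in all four cases.

\smallskip\noindent\emph{Generic boxes.} Say that $z$ \emph{visits} $R_k$ if $z=z'z''$ with $z'\in\Gamma(I_k,U)$ and $z''\in\Gamma(U,J_k)$. Such a $z$ lies in $\Gamma(U,U)$. For $R_j=[p_1\xi_0,p_2\xi_0)\times[q_1\xi_0,q_2\xi_0)$ put
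\[
 g=q_1zp_1^{-1},\qquad h=q_2zp_2^{-1},\qquad a=z''p_1^{-1}q_2z',\qquad b=z''p_2^{-1}q_1z'.
\]
Then $[a]=[q_2zp_1^{-1}]$, $[b]=[q_1zp_2^{-1}]$ and $[ab]=[gh]$. Therefore
\begin{equation}\label{eq:boxsplit}
 m_z(R_j)=\Delta(g,h)-\Delta(a,b).
\end{equation}
By Lemma~\ref{lem:pingpong} we have $g\in\Gamma(p_1U,q_1U)$, $h\in\Gamma(p_2U,q_2U)$ and $a,b\in\Gamma(I_k,J_k)$. We call $\Delta(g,h)$ a \emph{main term at $R_j$}, and $\Delta(a,b)$ an \emph{error at $R_k$}. The arcs $p_1U,I_j,p_2U,q_1U,J_j,q_2U$ are disjoint and in counterclockwise order. So by Lemma~\ref{lem:absorb}, a main term at $R_j$ minus an error at the same box $R_j$ is a sum of four smoothing relations.

\smallskip\noindent\emph{Proof of (1).} Put $J_0=I_{n+1}=U$, and choose $y_k\in\Gamma(I_{k+1},J_k)$ for $0\le k\le n$. The product $z=y_0y_1\cdots y_n$ visits every $R_j$, through the factorization $(y_0\cdots y_{j-1})(y_j\cdots y_n)$. Apply \eqref{eq:boxsplit} with $k=j$.

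\smallskip\noindent\emph{Proof of (2).} The element just constructed may be very long, so we average instead. If $n=0$, take one element $z\in\Gamma(U,U)$ with $\abs z\lesssim t$. Otherwise, use Lemma~\ref{lem:pingpong}(4) to choose for each $k$ an element $z_k=z_k'z_k''$ visiting $R_k$, with $\abs{z_k'},\abs{z_k''}\lesssim t$. By \eqref{eq:boxsplit},
\[
 m_{z_k}(R_j)=M_{jk}-E_{jk},
\]
where $M_{jk}$ is a main term at $R_j$ and $E_{jk}$ is an error at $R_k$. Hence
\[
 \sum_{j,k}m_{z_k}(R_j)=\sum_{j,k}(M_{jk}-E_{kj})
\]
is a sum of smoothing relations. Every group element in these relations, and in those of the collars, is a product of an absolutely bounded number of elements with $\abs{\,\cdot\,}\lesssim t$. This bounds the lengths.

In each relation $r(x,y)$ that we used, $x^-$ and $y^-$ lie in an arc of length at most $2\delta$, and $x^+$ and $y^+$ lie in an arc at distance at least $\rho/2$ from it. By \ref{F:axes} the same arcs contain the fixed points of $xy$ and $yx$. The angle $\theta$ between crossing geodesics $(\xi,\eta)$ and $(\xi',\eta')$ that join these two arcs satisfies
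\[
 \sin^2\frac\theta2=\frac{\abs{\xi-\xi'}\,\abs{\eta-\eta'}}{\abs{\xi-\eta}\,\abs{\xi'-\eta'}}\le\frac{16\delta}{\rho^2}.
\]
So $\theta\le e^{-t}$.
\end{proof}

\section{Construction of the dual multi-curve}\label{sec:construct}

Let $\cF$ be the set of primitive closed geodesics of length at most $L$, each represented by an element $c\in\Gamma$. Let $\cL$ be the set of all their lifts to $\bbH^2$, which we call \emph{lines}. Most of this section is devoted to the following statement.

\begin{proposition}\label{prop:decompose}
Let $v=\sum_{c\in\cF}v_c[c]$ satisfy $v\succeq0$, and put $N_v=\sum_c v_c(N_c+N_{c^{-1}})$. Then $N_v$ is equivalent to a sum of generic boxes and collars of height $\lesssim L$.
\end{proposition}

\subsection{A cross-section made of boxes}

We need a cross-section of the geodesic flow, of the kind used by Bowen \cite{Bow73}. It does not depend on $L$.

\begin{lemma}\label{lem:gates}
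There are $0<\tau<T$ such that for every $\epsilon>0$ there is a free $\Gamma$-set $\cA$ of \emph{gates}, with finitely many orbits, carrying the following equivariant data. Each gate $\alpha$ has a generic box $B_\alpha$ and a continuous map $s_\alpha$ that assigns to each $\gamma\in B_\alpha$ a unit tangent vector of $\gamma$. The image of $s_\alpha$ has diameter less than $\epsilon$. For every oriented geodesic $\gamma$, the vectors $s_\alpha(\gamma)$ with $\gamma\in B_\alpha$ form a bi-infinite sequence along $\gamma$ whose gaps lie in $[\tau,T]$.
\end{lemma}

\begin{proof}
Cover the unit tangent bundle of $\Sigma$ by the interiors of finitely many embedded flow boxes $\overline B\times[-r,r]$, with $B$ a generic box. Treat these one at a time. Cut $B$ into small generic boxes $B'$, and for each of them choose a slice $\overline{B'}\times\{t\}$, with distinct values of $t$, that misses all earlier slices. This is possible once the $B'$ are small enough, because the earlier slices form a compact set meeting each flow segment in finitely many points.

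We obtain finitely many disjoint compact transversals, and every orbit meets one of the sets $B'\times\{t\}$ in bounded time. So the return times lie in some interval $[\tau,T]$. Subdivide the boxes further, without moving the slices, until the diameters are less than $\epsilon$. Then lift to $\bbH^2$.
\end{proof}

Let $o_\alpha$ be the base point of one vector in the image of $s_\alpha$, chosen equivariantly. Let $B_{\alpha\alpha'}$ be the set of geodesics on which $\alpha'$ is the next gate after $\alpha$. The order of two gates is constant on each component of the intersection of their boxes, and only finitely many gates are near $o_\alpha$. So $B_{\alpha\alpha'}$ is a finite disjoint union of generic boxes.

A sequence of gates $(\alpha_n)_{n\in\bbZ}$ with all $B_{\alpha_n\alpha_{n+1}}\ne\emptyset$ defines an $\epsilon$-pseudo-orbit of the geodesic flow, with times in $[\tau,T]$. We fix $\epsilon$ so small that
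\begin{equation}\label{eq:eps}
 e^\tau\sinh(1-\epsilon)>\sinh(1+\epsilon),
\end{equation}
and so small that the shadowing lemma (see \cite{FH19}) gives the following.

\begin{itemize}
\item[($*$)] If such a sequence satisfies $\alpha_{n+k}=g\alpha_n$ for some $k\ge1$ and all $n$, then $g\neq1$. Moreover there are points $y_n$ in increasing order along $\vec g$, tending to both of its ends, with $d(y_n,o_{\alpha_n})<1$.
\end{itemize}

\subsection{A finite graph that computes intersection numbers}

We keep track of the side of each line on which a path lies. A crossing is registered only when the path has moved a distance $1$ beyond the line.

A \emph{state} is a pair $(\alpha,\sigma)$. Here $\alpha$ is a gate and $\sigma$ chooses a side of each $l\in\cL$, subject to the rule that $\sigma(l)$ contains $o_\alpha$ whenever $d(o_\alpha,l)>1$. There is an \emph{edge} from $(\alpha,\sigma)$ to $(\alpha',\sigma')$ if $B_{\alpha\alpha'}\ne\emptyset$ and $\sigma'(l)=\sigma(l)$ for all $l$ with $d(o_{\alpha'},l)\le1$. The \emph{label} of this edge is the vector in $\bbZ^\cF$ whose $c$-entry counts the lifts of $c$ on which $\sigma$ and $\sigma'$ differ. The group $\Gamma$ acts freely on the states, and the quotient is a finite directed graph $\mathcal G$.

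\begin{lemma}\label{lem:cycles}
If a closed walk in $\mathcal G$ has holonomy $g\in\Gamma$, then $g\ne1$ and the total label of the walk is $\bigl(i([c],[g])\bigr)_{c\in\cF}$.
\end{lemma}

\begin{proof}
Lift the walk to a $g$-periodic walk $(\alpha_n,\sigma_n)$ and apply ($*$). Fix a line $l$, and let $\rho_n$ be the signed distance from $l$ to $o_{\alpha_n}$. If $\abs{\rho_n}>1$, then $\sigma_n(l)$ is the side that contains $y_n$. Otherwise $\sigma_n(l)=\sigma_{n-1}(l)$.

If $l$ is the axis of $g$, then $\abs{\rho_n}\le1$ for all $n$ and $\sigma_n(l)$ is constant. Otherwise $\abs{\rho_n}\to\infty$ in both directions. In that case $\sigma_n(l)$ changes exactly once if $l$ crosses $\vec g$, and never if it does not. So the total label over one period counts the $\langle g\rangle$-orbits of lines crossing $\vec g$.
\end{proof}

Next we attach a walk to each geodesic. A line with endpoints $x,y$ splits $\partial$ into $[x,y)$ and $[y,x)$, and we assign these half-open arcs to its two sides. For a gate $\alpha$ and a point $\xi\in\partial$, let $(\alpha,\sigma_{\alpha,\xi})$ be the state that chooses the side of $\xi$ for every line within distance $1$ of $o_\alpha$.

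\begin{lemma}\label{lem:walk}
Let $\gamma=(\xi,\eta)$ have successive gates $\alpha_n$. Then the states $(\alpha_n,\sigma_{\alpha_n,\xi})$ form a walk. Along it, the chosen side of a line $l$ changes exactly once if $\eta$ is not an endpoint of $l$ and lies on the side opposite to $\xi$. Otherwise it never changes.
\end{lemma}

\begin{proof}
Call the side of $\xi$ negative, and define $\rho_n$ as in the previous proof. The chosen side of $l$ is positive exactly when $\rho_n>1$.

The signed distance $\rho(t)$ from $l$ to $\gamma(t)$ satisfies $\sinh\rho(t)=Ae^t+Be^{-t}$. Here $B\le0$, and $A>0$ exactly when $\eta$ lies in the open positive arc. If $A\le0$, then $\rho_n\le1$ for all $n$. If $A>0$, then $\rho_n>1$ for $n\gg0$ and $\rho_n\le1$ for $n\ll0$. Since $B\le0$ we have $\sinh\rho(t+s)\ge e^s\sinh\rho(t)$ for $s\ge0$. So by \eqref{eq:eps}, $\rho_n>1$ implies $\rho_{n+1}>1$. There is thus a single change, and it happens on arrival at a gate at distance more than $1$ from $l$, as the definition of an edge requires.
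\end{proof}

\begin{corollary}\label{cor:finite}
There are finitely many curves $\gamma_1,\dots,\gamma_k$ such that, for every curve $\gamma$, the vector $\bigl(i([c],\gamma)\bigr)_{c\in\cF}$ is a non-negative integer combination of the corresponding vectors of $\gamma_1,\dots,\gamma_k$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:walk}, every non-trivial element of $\Gamma$ is the holonomy of a closed walk in $\mathcal G$. Decompose that walk into simple cycles and apply Lemma~\ref{lem:cycles}.
\end{proof}

\subsection{Decomposing into boxes}

\begin{proof}[Proof of Proposition~\ref{prop:decompose}]
We first make $N_v$ non-negative, and then put its periodic vertices into standard form.

\smallskip\noindent\emph{Step 1: a non-negative step function.}
Give each edge the weight $\sum_cv_cn_c$, where $(n_c)$ is its label. By Lemma~\ref{lem:cycles}, closed walks in $\mathcal G$ have non-negative weight. So we can define a $\Gamma$-invariant integer function $u$ on states as the least weight of a finite walk starting at the given state. For every edge from $s$ to $s'$,
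\begin{equation}\label{eq:reduced}
 \operatorname{weight}(s,s')+u(s')-u(s)\ge0 .
\end{equation}

Let $\cA_0$ be a set of orbit representatives of gates. For $\gamma\in B_\alpha$, let $\Psi_\alpha(\gamma)$ be the quantity \eqref{eq:reduced} for the edge by which the walk of $\gamma$ leaves $\alpha$. Extend $\Psi_\alpha$ by zero, and put $\Psi=\sum_{\alpha\in\cA_0}\Psi_\alpha$. This is a non-negative step function. Its generic vertices belong to a finite set independent of $L$. Its periodic vertices are endpoints of lines that meet a fixed ball, so they have height at most $L+O(1)$.

\smallskip\noindent\emph{Step 2: $\Psi\sim N_v$.}
Write $u_\alpha(\xi,\eta)=u(\alpha,\sigma_{\alpha,\xi})$. The terms $u(s')$ contribute to $\Psi$ the function
\[
 \sum_{\alpha\in\cA_0}\sum_{\alpha'\in\cA}u_{\alpha'}B_{\alpha\alpha'}
 \ \sim\ \sum_{\alpha'\in\cA_0}\sum_{\alpha\in\cA}u_{\alpha'}B_{\alpha\alpha'}
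 \ =\ \sum_{\alpha'\in\cA_0}u_{\alpha'}B_{\alpha'},
\]
because both double sums run over representatives of the orbits of pairs of gates. This cancels the contribution of the terms $u(s)$.

Let $E_{\alpha,l}\subset B_\alpha$ be the set of geodesics for which the side of $l$ changes on leaving $\alpha$. The weights contribute, for each $c$, the number $v_c$ times the sum of $E_{\alpha,l}$ over representatives of the orbits of pairs $(\alpha,l)$ with $l$ a lift of $c$. Up to equivalence we may take all representatives with $l=\vec c$. Call the resulting finite sum $\Theta$, and put $\Theta'=N_c+N_{c^{-1}}$. By Lemma~\ref{lem:walk}, both $\sum_kc^k\Theta$ and $\sum_kc^k\Theta'$ equal the indicator function of
\[
 [c^-,c^+)\times(c^+,c^-)\ \cup\ [c^+,c^-)\times(c^-,c^+).
\]
Therefore
\[
 \Theta=\sum_k\Theta\cdot c^k\Theta'\ \sim\ \sum_kc^{-k}\Theta\cdot\Theta'=\Theta' .
\]
These sums are finite, since the second sides of all the boxes involved stay away from $c^\pm$. This proves $\Psi\sim N_v$.

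\smallskip\noindent\emph{Step 3: jumps at periodic points.}
Write $\Psi$ as a sum of boxes. Cut at generic points of height $\lesssim L$ so that no box has two periodic vertices, and call a box with one periodic vertex a \emph{strip}. Two oriented lines in the same orbit that meet the fixed ball differ by an element $g$ with $\abs g\le L+O(1)$. After translating strips by such elements, we may assume that each orbit of periodic points contains at most one vertex, and that its line meets the fixed ball.

Fix such a vertex $c^-$. The strips at $c^-$ are \emph{right} strips $[c^-,\xi)\times J$ and \emph{left} strips $[\xi,c^-)\times J$. Let $\psi$ be the sum of the indicators of the intervals $J$ of the right strips, minus the same sum for the left strips. Call a function on $\partial$ \emph{balanced} if it vanishes near $c^\pm$ and the sum of its $\langle c\rangle$-translates is constant on each component of $\partial\setminus\{c^\pm\}$. We claim that $\psi$ is balanced.

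For a step function $\Theta$, let $\psi_\Theta(\eta)$ be the sum of the jumps of $\Theta$ in the first variable at the points $(gc^-,g\eta)$. Here $g$ runs over fixed representatives of $\Gamma/\langle c\rangle$, one of which is the identity. For our sum of boxes this function is $\psi$. For $\Theta-g\Theta$ it is a sum of functions $\theta-\theta\circ c^k$ with $\theta$ locally constant near $c^\pm$, and these are balanced by telescoping. For $N_v$ it is a combination of indicators of fundamental intervals for $\langle c\rangle$, which are also balanced. The claim now follows from Step~2.

\smallskip\noindent\emph{Step 4: from strips to collars.}
A right strip and a left strip with the same $J$ merge into one generic box. Choose an interval $J_*\ni c^+$, with generic endpoints of height $\lesssim L$, that contains no endpoint of any $J$. Since $\psi(c^+)=0$, the parts of the strips over $J_*$ merge in pairs.

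Choose $J_c$ and $J_{c^{-1}}$ with endpoints of height $\lesssim L$. Cut the remaining strips along the $\langle c\rangle$-translates of these two intervals, and move each piece by a power $c^k$ so that it lies over $J_c$ or $J_{c^{-1}}$. The element $c$ shifts the coordinate $\log(\abs{\eta-c^+}/\abs{\eta-c^-})$ by $\ell(c)$. By Lemma~\ref{lem:heights}, this coordinate has absolute value $\lesssim L$ on all the intervals involved. So $\abs{c^k}\le\abs k\ell(c)+O(1)\lesssim L$.

Because $\psi$ was balanced, the new function $\psi$ is constant on $J_c$ and on $J_{c^{-1}}$. By cutting off generic boxes we can arrange that all right strips have the same first side, and likewise all left strips. We take these sides so short that their closures avoid $c^+$ and the closures of $J_c$ and $J_{c^{-1}}$. Cut the second sides along a common partition, and merge right strips with left strips as long as possible. What remains over each of $J_c$ and $J_{c^{-1}}$ is a number of copies of one collar.

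Each box has gone through an absolutely bounded number of rounds of cutting and translating. By Lemma~\ref{lem:heights}, all heights remain $\lesssim L$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:local} and~\ref{thm:exact}}

The optimality claims in these two theorems are proved in Section~\ref{sec:sharp}.

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
Let $\Phi\sim N_v$ be the sum given by Proposition~\ref{prop:decompose}. By Lemma~\ref{lem:measure},
\[
 m_z(\Phi)=m_z(N_v)=4v\qquad\text{for every }z\in\Gamma.
\]
Apply Proposition~\ref{prop:positive} with a height bound $t$ satisfying $L\le t\lesssim L$. In part (2) the relations have length at most $kL+O(1)$ with $k$ absolute, so $\kappa=k+1$ works for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $Q\subset\bbR^\cF$ be the cone of vectors $\bigl(i(\mu,[c])\bigr)_{c\in\cF}$, where $\mu$ ranges over weighted multi-curves. By Corollary~\ref{cor:finite} it is generated by finitely many integer vectors. By the Minkowski--Weyl theorem it is cut out by finitely many inequalities $\sum_cv_cy_c\ge0$ with $v_c\in\bbZ$. For each of these, $v=\sum_cv_c[c]$ satisfies $v\succeq0$. So $f(v)\ge0$ by Theorem~\ref{thm:technical}(2). Hence $(f(c))_{c\in\cF}$ lies in $Q$.
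\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The implication (a)$\Rightarrow$(b) is Theorem~\ref{thm:technical}(1). Given (b), use \ref{F:moves} to write $4C-4D=\sum_j(X_j-X_j')$ in $V$, with $X_j\reducesto X_j'$. Put $X=\sum_jX_j$. Then $4C+X$ smooths to $4C+\sum_jX_j'$, which has the same image in $V$ as $4D+X$. This proves (c). Finally, (c)$\Rightarrow$(a) follows from \ref{F:necessary}.
\end{proof}

\begin{corollary}\label{cor:global}
Let $\theta>0$. A stable class function that satisfies the smoothing inequalities of angle at most $\theta$ equals $i(\mu,\cdot)$ for a geodesic current $\mu$.
\end{corollary}

\begin{proof}
For every large $L$, Theorem~\ref{thm:local} gives a weighted multi-curve $\mu_L$. For a fixed filling multi-curve $Y$, the number $i(\mu_L,Y)$ is eventually constant. By \ref{F:currents} a subsequence of the $\mu_L$ converges, and its limit is the required current.
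\end{proof}

\begin{remark}\label{rmk:fields}
The two descriptions of the rational cone $Q$, by generators and by inequalities, remain equivalent over any ordered field. So Theorem~\ref{thm:local} holds for functions with values in such a field, archimedean or not, with weights taken in the same field.
\end{remark}

\section{Convex curve functionals}\label{sec:convex}

The definition of $\Convex(S)$ in \cite{MGT26} asks for smoothing, convex union, homogeneity and stability. The next lemma shows that stability is redundant. For additive functionals this was observed in \cite[\S7]{MGT26}.

\begin{lemma}\label{lem:monotone}
Let $f\colon\Curves(S)\to\bbR$ satisfy smoothing, convex union and homogeneity. Then $f(C)$ depends only on the image of $C$ in $V$, and $f(C)\ge f(D)$ whenever $C$ dominates $D$.
\end{lemma}

\begin{proof}
Let $g\ne1$, let $k\ge1$, and let $E$ be a multi-curve. By \ref{F:moves}, $f([g^k]+E)\ge f(k[g]+E)$. For the reverse inequality choose $x$ crossing $g$. By \ref{F:moves} and \ref{F:axes}, repeated smoothing turns $nk[g]+2[x]$ into $[g^{nk}x]+[x]$, then into $[g^{nk}]$, and then into $n[g^k]$. Hence
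\[
 nf([g^k]+E)\le nf(k[g]+E)+2f([x]).
\]
Dividing by $n$ and letting $n\to\infty$ proves the first claim.

Next we show that $f([g]+E)\ge f(E)$. If $g$ and $x$ cross, then
\[
 2[g]+[x]\reducesto[g]+[gx]\reducesto[x].
\]
So two copies of a curve can be erased in the presence of any curve that crosses it. Take $[x]$ to be a filling curve. Then $f([x])\le2f([g])+f([x])$, which settles the case of empty $E$. If $E$ is not empty, start from $2n([g]+E)+2[x]$. Erase the copies of $[g]$ using $[x]$, and then erase $2[x]$ using a component of $E$. This gives $2nf(E)\le2nf([g]+E)+2f([x])$, and we let $n\to\infty$.

Now let $C$ dominate $D$, and take $X$ from Theorem~\ref{thm:exact}(c). The same $X$ can be reused $n$ times, so
\[
 4nf(D)\le f(4nD+X)\le f(4nC+X)\le4nf(C)+f(X).
\]
Let $n\to\infty$ once more.
\end{proof}

What remains is the usual duality between sublinear functions and convex sets.

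\begin{proof}[Proof of Theorem~\ref{thm:convex}]
A maximum of intersection numbers has the three properties by \ref{F:necessary}. Conversely, let $f$ have them, and put
\[
 K_f=\{\mu\in\Curr(S): i(\mu,E)\le f(E)\text{ for all }E\in\Curves(S)\}.
\]
This set is convex, and it is compact by \ref{F:currents}. It contains every current dominated by one of its members.

By Lemma~\ref{lem:monotone} and homogeneity, $f$ defines a non-negative, sublinear, monotone function on the cone $V^+\subset V\otimes\bbQ$ of elements with non-negative coefficients. For $v\in V\otimes\bbQ$ put
\[
 p(v)=\inf\{f(E):E\in V^+,\ E-v\succeq0\}.
\]
The positive part of $v$ is an admissible $E$, so $p$ is finite. It is non-negative and sublinear, and it equals $f$ on $V^+$.

Fix a multi-curve $C$. The Hahn--Banach theorem gives a $\bbQ$-linear map $\lambda\colon V\otimes\bbQ\to\bbR$ with $\lambda\le p$ and $\lambda(C)=f(C)$. If $v\succeq0$ then $p(-v)=0$, so $\lambda(v)\ge0$. In particular $\lambda$ satisfies all the smoothing inequalities. By Corollary~\ref{cor:global}, $\lambda=i(\mu,\cdot)$ for a current $\mu$. This current lies in $K_f$ and satisfies $i(\mu,C)=f(C)$. So $K_f$ represents $f$.

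Finally, let $K$ be any compact convex set representing $f$. Then $K\subset K_f$, and for uniqueness it suffices to show that each $\mu\in K_f$ is dominated by a member of $K$. Suppose not. By compactness there is a finite set $\cF$ of curves such that the image of $K$ in $\bbR^\cF$ misses the orthant $i(\mu,\cdot)+\bbR^\cF_{\ge0}$. These two sets are strictly separated by a linear form with non-negative coefficients, which we may take to be integers. The form is a multi-curve $E$ with $i(\mu,E)>\max_{\nu\in K}i(\nu,E)=f(E)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
Monotonicity is Lemma~\ref{lem:monotone}. A multi-curve dominates the result of smoothing several of its essential crossings at once \cite[\S11.6]{MGT26}, which gives the second claim.

Fix a filling multi-curve $Y$. By Corollary~\ref{cor:finite}, each multi-curve $C$ is dominated by some multiple $n_CY$. So $0\le f(C)\le n_Cf(Y)$ for all $f\in\Convex(S)$. The conditions defining $\Convex(S)$ are closed, so $\{f\in\Convex(S):f(Y)\le r\}$ is a closed subset of a product of compact intervals. Every point of $\Convex(S)$ has a neighborhood of this form.
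\end{proof}

\section{Optimality of the constants}\label{sec:sharp}

\subsection{Intersection with a smoothing relation}

Let $a,b$ cross or be parallel. Consider the closed arc between $a^-$ and $b^-$ that misses $a^+,b^+$, and the closed arc between $(ab)^+$ and $(ba)^+$ that misses $a^-,b^-$. These are disjoint by \ref{F:axes}. Let $R(a,b)$ be the compact set of unoriented geodesics joining them. The next lemma is a variant of a formula in \cite[\S10.1]{MGT26}.

\begin{lemma}\label{lem:flux}
Let $\gamma$ be a curve whose closed geodesic differs from those of $a$, $b$ and $ab$. Then $i(r(a,b),\gamma)$ is twice the number of lifts of $\gamma$ in $R(a,b)$, counted with multiplicity.
\end{lemma}

\begin{proof}
Choose a base point $o'$ that lies on no lift of $\gamma$. For a lift $l$, let $\chi_l$ be the indicator of the side of $l$ that does not contain $o'$. For distinct $\xi,\eta\in\partial$ that are not endpoints of lifts, put
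\[
 \langle\xi,\eta\rangle=\sum_l\chi_l(\xi)\chi_l(\eta),\qquad
 \beta(g,\xi)=\sum_{l\text{ separates }o'\text{ from }g^{-1}o'}\bigl(1-2\chi_l(\xi)\bigr).
\]
Both sums are finite. The function $\beta$ is the Busemann cocycle of the pseudo-metric that counts separating lifts, so $\beta(gh,\xi)=\beta(g,h\xi)+\beta(h,\xi)$ and $\beta(g,g^\pm)=\pm i([g],\gamma)$. Moving the base point to $g^{-1}o'$ gives
\[
 2\langle g\xi,g\eta\rangle-2\langle\xi,\eta\rangle=\beta(g,\xi)+\beta(g,\eta).
\]
Let $x=(ab)^+$ and $y=(ba)^+$, so that $ay=x$ and $bx=y$. Then
\begin{align*}
 2\sum_l\bigl(\chi_l(a^-)-\chi_l(b^-)\bigr)\bigl(\chi_l(x)-\chi_l(y)\bigr)
 &=\beta(a,a^-)+\beta(a,y)+\beta(b,b^-)+\beta(b,x)\\
 &=-i(\Delta(a,b),\gamma).
\end{align*}
The non-zero terms on the left come from the lifts in $R(a,b)$, and they all have the same sign. Since $r(a,b)\succeq0$, the lemma follows.
\end{proof}

Our test curves have the form $\gamma_k=[x_1^kh_1x_2^kh_2\cdots x_m^kh_m]$, where for each $j$ (taken modulo $m$) the axes $\vec x_j$ and $h_j\vec x_{j+1}$ are distinct as sets. We call $\omega_j=(x_j^-,h_jx_{j+1}^+)$ the \emph{limit geodesics} of the sequence.

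\begin{lemma}\label{lem:limit}
Suppose that $R(a,b)$ contains no translate of any $\vec x_j$, and that its boundary contains no translate of any $\omega_j$. Let $n_j$ be the number of translates of $\omega_j$ in $R(a,b)$. Then $i(r(a,b),\gamma_k)=2\sum_jn_j$ for all large $k$.
\end{lemma}

\begin{proof}
The projection of $\omega_j$ spirals from $[x_j]$ to $[x_{j+1}]$. Long segments of $\omega_1,\dots,\omega_m$ therefore form a closed pseudo-orbit in the class $\gamma_k$. As $k\to\infty$ the segments exhaust the $\omega_j$ and the jumps tend to zero, so the geodesic of $\gamma_k$ follows them with error tending to zero. In particular it eventually differs from any given closed geodesic.

Lifts in $R(a,b)$ correspond to passages, in either direction, through a compact transversal to the flow. This transversal misses the closed orbits $[x_j]$, and the $\omega_j$ meet it only in its interior. So for large $k$ there are $\sum_jn_j$ passages, and Lemma~\ref{lem:flux} applies.
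\end{proof}

\subsection{The range in Theorem~\ref{thm:local}}

\begin{proposition}
For all large $L$ there is a stable class function that satisfies every smoothing inequality of length at most $2L-O(1)$, but agrees with no functional $i(\mu,\cdot)$ on the curves of length at most $L$.
\end{proposition}

\begin{proof}
Fix $x,y\in\Gamma$ with distinct axes, and put $a_n=x^{n-1}y$ and $b_n=x^nyx$. As $n\to\infty$,
\[
 a_n^-\to y^{-1}x^-,\quad b_n^-\to x^{-1}y^{-1}x^-,\quad
 x^{-n}a_n^+\to x^{-1}yx^+,\quad x^{-n}b_n^+\to yx^+ .
\]
So for large $n$ the elements $a_n,b_n$ cross or are parallel, and
\[
 v\coloneqq r(a_n,b_n)=\pm\bigl([x^{n-1}y]+[x^{n+1}y]-2[x^ny]\bigr).
\]
Choose $n$ with $n\ell(x)=L-O(1)$ so that these three curves have length at most $L$. The limits above also show that every geodesic in $R(a_n,b_n)$ has the following property:
\begin{itemize}
\item[($\dagger$)] it stays within distance $1$ of a translate of $\vec x$ for a length $L-O(1)$, and shares no endpoint with that translate.
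\end{itemize}

Let $r(a,b)$ be a relation of length at most $2L-2M$, where $M$ is a large constant, and say $\ell(a)\le L-M$. We claim that some curve $\gamma$ has $i(r(a,b),\gamma)>0$ and $i(v,\gamma)=0$.

Conjugate the pair so that $\vec a$ passes within $O(1)$ of $o$. Choose $h_1,h_2$ with $\abs{h_j}=O(1)$ such that $h_1x^+$ lies strictly on the same side of $\vec a$ as $b^+$, and $h_2^{-1}x^-$ lies strictly on the same side as $b^-$. Put $g_k=h_1x^kh_2a^k$. Then $g_k^+\to h_1x^+$, while $g_k^-\to a^-$ from the side of $b^-$. The arc between $(ab)^+$ and $(ba)^+$ is a fundamental interval for $\langle a\rangle$ on the side of $b^+$. So for large $k$, some $\langle a\rangle$-translate of $\vec g_k$ lies in $R(a,b)$. By Lemma~\ref{lem:flux}, $i(r(a,b),[g_k])>0$.

Up to translation, the limit geodesics of $[g_k]$ are $(a^-,h_1x^+)$ and $(h_2^{-1}x^-,a^+)$. Each is a union of two rays, one within $O(1)$ of $\vec a$ and the other within $O(1)$ of a translate of $\vec x$. By Lemma~\ref{lem:resultant}, if it shares no endpoint with a given translate of $\vec x$, it follows that translate for a length at most $\ell(a)+O(1)$. The same holds for $\vec a$ and $\vec x$ themselves. If $M$ is large, none of these four geodesics has property ($\dagger$). By Lemma~\ref{lem:limit}, $i(v,[g_k])=0$ for large $k$. This proves the claim.

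There are finitely many relations of length at most $2L-2M$. Let $\nu$ be the sum of the corresponding curves $\gamma$, and put $f=\lambda\, i(\nu,\cdot)-\ell$. For large $\lambda$, the function $f$ is positive on all these relations. Smoothing a transverse crossing strictly decreases hyperbolic length, so $f(v)=-\ell(v)<0$. On the other hand $i(\mu,v)\ge0$ for every current $\mu$.
\end{proof}

\subsection{The factor in Theorem~\ref{thm:exact}}

\begin{proposition}
There is $v\in V$ with $v\succeq0$ such that $Nv$ is a sum of smoothing relations only if $4$ divides $N$.
\end{proposition}

\begin{proof}
Let $W\subset S$ be a one-holed torus with complement $W'$, and put the base point on $\partial W$. Let $s,t$ be standard generators of $\pi_1(W)$. Take the two arcs in $W$ dual to $s$ and $t$, and close both up by arcs in one essential isotopy class in $W'$. Call the resulting curves $P$ and $Q$. A curve in $W'$ has the same intersection number with $P$ and with $Q$. For a curve in $W$, these two numbers count the letters $s^{\pm1}$ and $t^{\pm1}$, respectively, in its cyclically reduced word.

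A curve $\gamma$ that crosses neither $[s]$ nor $\partial W$ either lies in $W'$ or is a word in $s$ and $u=tst^{-1}$. In both cases $i(P-Q,\gamma)\ge0$. Equality holds if $\gamma$ lies in $W'$, and also if $\gamma$ is \emph{alternating}, meaning of the form $s^{\pm1}u^{\pm1}\cdots s^{\pm1}u^{\pm1}$. By Corollary~\ref{cor:finite},
\[
 v=P-Q+M([s]+\partial W)
\]
satisfies $v\succeq0$ for a large integer $M$. We have $i(v,[s])=1$, while $i(v,\cdot)$ vanishes on alternating curves and on curves in $W'$.

Suppose that $Nv=\sum_jr(a_j,b_j)$. Then each $i(r(a_j,b_j),\cdot)$ also vanishes on these two families. Choose an alternating word $x$ and a non-trivial $y\in\pi_1(W')$ whose closed geodesics differ from $\partial W$ and from those of all $a_j$, $b_j$ and $a_jb_j$. Choose $e\in\pi_1(W')$ that does not commute with $y$.

Fix $j$ and write $R=R(a_j,b_j)$. By Lemma~\ref{lem:flux}, $R$ contains no translate of $\vec x$ or $\vec y$. No geodesic with both endpoints in the orbits of $x^\pm,y^\pm$ lies on the boundary of $R$. So Lemma~\ref{lem:limit} applies to all the sequences below.

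The curves $[x^ksx^{-k}u]$ are alternating, and the curves $[y^key^{-k}e]$ lie in $W'$. Hence $R$ contains no translate of their limit geodesics $(x^-,sx^-)$ and $(y^-,ey^-)$. Now consider
\[
 \gamma_k=[x^ksx^{-k}\,y^key^{-k}].
\]
Its limit geodesics are $(x^-,sx^-)$, $(x^+,y^+)$, $(y^-,ey^-)$ and $(y^+,x^+)$. The first and third contribute nothing, and the second and fourth are the same unoriented geodesic. So $i(r(a_j,b_j),\gamma_k)$ is divisible by $4$ for large $k$.

Summing over $j$, we find that $4$ divides $N\,i(v,\gamma_k)$. But $\gamma_k$ is homologous to $[s]+[e]$, so $i(v,\gamma_k)\equiv i(v,[s])+i(v,[e])\equiv1\pmod2$. Hence $4$ divides $N$.
\end{proof}

\section{Further questions}

Our proof makes no attempt to keep $\kappa$ small, and the lower bound tests only three curves.

\begin{question}
What is the infimum of the constants $\kappa$ for which Theorem~\ref{thm:local} holds when inequalities of all angles are assumed? Is it $2$?
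\end{question}

The two parts of Theorem~\ref{thm:technical} come from different choices in Proposition~\ref{prop:positive}. One long element $z$ gives the optimal denominator, while an average over many short elements gives the linear range.

\begin{question}
If $v\succeq0$ is supported on geodesics of length at most $L$, is $4v$ itself a sum of smoothing relations of length $\lesssim L$?
\end{question}

\end{document}
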